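\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsthm,amssymb,cite,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}

\begin{document}
\title[Absence of eddy diffusivity for curvature flow with gradient noise]{Absence of eddy diffusivity for planar curvature flow with arbitrarily strong gradient noise via Hofer's norm}
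\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that the level set curvature flow in the plane, driven by isotropic divergence-free Stratonovich gradient noise of any strength, converges to the deterministic curvature flow as the correlation length of the noise tends to zero. The eddy diffusivity which appears in this limit for the transport equation is cancelled exactly, and interfaces remain sharp in the Hausdorff distance. This persists when the coefficient of the curvature vanishes like a small power of the correlation length. The proof is non-perturbative and uses no bound on length or curvature. It rests on a contraction property in Hofer's norm, Gaussian concentration and Sturm's theorem.
\end{abstract}
\maketitle

\section{Introduction}

This work is concerned with the singular stochastic partial differential equation with gradient noise
\begin{equation}\label{eq:main}
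\begin{aligned}
du^\eps&=\kappa|\nabla u^\eps|\div\Big(\frac{\nabla u^\eps}{|\nabla u^\eps|}\Big)\,dt+\sum_{k\ge1}\big\langle b_k(x/\eps),\nabla u^\eps\big\rangle\circ dW^k_t,\quad x\in\R^2,\\
u^\eps(0)&=u_0.
\end{aligned}
\end{equation}
The $W^k$ are independent Brownian motions and the $b_k$ are smooth divergence-free vector fields with an isotropic covariance. The drift is the total variation flow operator, weighted by $|\nabla u^\eps|$. Thus each level curve moves by curve shortening flow while it is carried by an incompressible velocity field of correlation length $\eps$. We call $\kappa>0$ the surface tension.

The It\^o--Stratonovich correction in \eqref{eq:main} is $\nu\Delta u^\eps$, where the \emph{eddy diffusivity} $\nu$ does not depend on $\eps$. For $\kappa=0$ and noise with decaying correlations, the solutions converge weakly as $\eps\to0$ to the solution of $\partial_tu=\nu\Delta u$, so that an interface is smeared over a width $\sqrt{\nu t}$. This is the scaling limit of Galeati \cite{Gal}. Our main result, Theorem \ref{thm:main} below, states that \emph{any} positive surface tension removes this effect completely. However large $\nu/\kappa$ is, $u^\eps$ converges uniformly to the solution of the equation without noise, with the same coefficient $\kappa$. We may even let $\kappa$ vanish like a small power of $\eps$. In that case the level curves do not move at all on the time scale on which the noise alone would mix the plane, and they follow the curve shortening flow on the time scale $1/\kappa$.

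Singular diffusions with gradient noise have been studied in \cite{CT,MR,Tol}. Our starting point is the work of T\"olle \cite{Tol}, which covers drifts of total variation and of graphical curve shortening type and names stability under perturbations of the noise as an open direction. Its estimates depend on derivatives of the noise coefficients, and so they degenerate as $\eps\to0$. For mean curvature flow perturbed by a fixed stochastic flow, see \cite{Yip,RW}, and for stochastic curvature flows of graphs, see \cite{ESvR,DHR}. The eddy diffusivity is known to survive in several nonlinear problems, such as the two-dimensional Euler equations \cite{FGL} and the Stefan problem \cite{CFG}. It also enhances dissipation for degenerate $p$-Laplace equations \cite{DLT,ZWW}.

One may also read \eqref{eq:main} as a homogenization problem in the parabolic scaling, with a drift of critical size. Most results on curvature flows in random media concern the hyperbolic scaling and a limit of first order, see \cite{AC,FI}. In the parabolic scaling, \cite{BCN} treats graphs in laminar periodic media, \cite{Mor} treats periodic equations for which planes are stationary, and \cite{FS} treats a reversible model of random graphs. None of these structures is available here. For large $\nu/\kappa$, a curve is stretched and folded many times before its curvature takes effect, and nothing obvious prevents it from growing into a labyrinth of macroscopic thickness.

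We exclude this by arguments about areas and intersection numbers only. First, the curve shortening flow is a contraction in Hofer's metric. Hence the areas cut out by a few evolved circles are Lipschitz functions of the noise, and in microscopic units they fluctuate by $O(\sqrt t)$ at time $t$, whereas the natural area scale is $t$. Second, together with Sturm's theorem, this yields a homeomorphism of the plane, which we call a \emph{chart}, in which all evolved circles are round up to an error of about $t^{1/4}$. A priori, the chart could be wild. Third, the energy--capacity inequality and a Harnack-type argument show that charts forget their starting time. An induction on scales then shows that they are close to the identity.

Some of these ideas have antecedents. Hofer's norm and the energy--capacity inequality are from \cite{Hof}. Alternating curvature motion with a stochastic flow goes back to \cite{Yip}. That rapidly oscillating Hamiltonian flows may converge in a symplectic metric is the insight of Viterbo \cite{Vit}, and sub-Gaussian bounds for Hofer-Lipschitz functions of random Hamiltonians appear in \cite{Daw}. Sobnack and Topping \cite{ST} showed that area controls the regularity of curve shortening flow after a waiting time. The passage from circles to general curves follows the geometric approach of Barles and Souganidis \cite{BS}.

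Isotropy and the dimension two are essential for our proof. We do not treat anisotropic noise, for which we expect an anisotropic curvature flow in the limit, nor the unweighted total variation flow. Our exponents are not meant to be optimal.

\subsection*{Notation}
$B(c,r)$ is the open disc with centre $c$ and radius $r$, empty if $r\le0$, and $|A|$ is the area of $A$. A \emph{domain} is the bounded open set enclosed by a smooth Jordan curve. Signed distances are negative inside. We write $\osc f=\sup f-\inf f$ and $\nabla^\perp=(-\partial_2,\partial_1)$. The space $C_*$ consists of the continuous functions on $\R^2$ which are constant outside a compact set. Unnumbered constants $C$ may change from line to line.

\subsection*{Organization of the paper}
Section \ref{sec:hyp} contains the hypotheses and the notion of solution. Section \ref{sec:det} is deterministic and treats curve shortening flows interrupted by area-preserving maps. The main result is stated and proved in Section \ref{sec:main}. Solutions are constructed in Appendix \ref{app:ex}, and Appendix \ref{app:bar} contains the proof of Lemma \ref{lem:barrier}.

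\section{Main hypotheses}\label{sec:hyp}

\subsection{The noise}

\begin{assumption}
We have $b_k=\nabla^\perp\psi_k$ with $\psi_k\in C^\infty(\R^2)$, and
\[
\tag{I}\sum_k\psi_k(x)\psi_k(y)=q(x-y)\quad\text{for a radial function }q\in C^\infty(\R^2).
\]
\end{assumption}

Then $\nu=-\Delta q(0)/4$. We assume neither smallness nor decay of $q$.

\begin{example}
The Fourier transform $q$ of any rotation invariant finite measure with moments of all orders has such a representation. In particular, the spectrum of the noise may be an annulus or a circle.
\end{example}

By \cite[Chapter 4]{Kun}, the equation $dX=-\sum_kb_k(X/\eps)\circ dW^k$ generates a flow $\varphi_{s,t}$ of smooth area-preserving diffeomorphisms. By (I), its law is invariant under conjugation by rigid motions.

\subsection{Solutions}
As the noise is linear, it is removed by the flow. Let $g_t$ be the pull-back of the Euclidean metric by $\varphi_{0,t}$.

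\begin{defn}
A \emph{solution} to \eqref{eq:main} is a continuous random field $u$ such that almost surely $v(t,x)=u(t,\varphi_{0,t}(x))$ is constant outside a compact set on each bounded time interval and is a viscosity solution to the level set curvature equation for the metric $g_t$,
\begin{equation}\label{eq:lagr}
\partial_tv=\kappa\,\nabla^2_{g_t}v(\tau,\tau),\qquad\tau=\nabla^\perp v/|\nabla^\perp v|_{g_t},\qquad v(0)=u_0.
\end{equation}
\end{defn}

For $h\in2^{-\N}$, let $v^h$ solve \eqref{eq:lagr} with $g_t$ replaced by $g_{h\lfloor t/h\rfloor}$, and set $u^h(t)=v^h(t)\circ\varphi_{0,h\lfloor t/h\rfloor}^{-1}$. Thus $u^h$ follows the Euclidean level set flow and is transported by $\varphi_{(j-1)h,jh}$ at time $jh$.

\begin{prop}\label{prop:ex}
For $u_0\in C_*$, there is a unique solution $u$ to \eqref{eq:main}. Almost surely, $u^h\to u$ uniformly on $[0,T]\times\R^2$ as $h\to0$, for every $T$.
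\end{prop}

\begin{proof}
See Appendix \ref{app:ex}.
\end{proof}

\section{Stirred curve shortening flows}\label{sec:det}

\subsection{Basic properties}
A \emph{stirring} consists of a locally finite set of times $t_j$ and of diffeomorphisms $\varphi_j$ of $\R^2$ with Jacobian one, the \emph{kicks}. For a domain $A$, we obtain $S_{s,t}A$ by moving $\partial A$ by curve shortening flow from time $s$ to time $t$ and applying $\varphi_j$ at each $t_j\in(s,t]$. After extinction, $S_{s,t}A=\emptyset$. The following facts are classical in the absence of kicks, and kicks do not affect them.

\begin{enumerate}
\item[(S1)] $|S_{s,t}A|=(|A|-2\pi(t-s))_+$. While the area is positive, $S_{s,t}A$ is a domain which depends smoothly on $A$. It finally shrinks to a point \cite{GH,Gr}.
\item[(S2)] Inclusion and disjointness of domains, and disjointness of their boundaries, are preserved.
\item[(S3)] If two boundaries have at most two common points, this remains so at later times (Sturm's theorem, see \cite{Ang}). The intersection of the two domains is then connected or empty.
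\item[(S4)] Let $V_t$ be an evolving domain, and let each of $F_t$ and $G_t$ be an evolving domain or its exterior, $t_0\le t\le t_1$. If $\bar F_{t_0}\cap\bar V_{t_0}\subset G_{t_0}$ and $\bar F_t\cap\partial V_t\subset G_t$ for all $t$, then $\bar F_t\cap\bar V_t\subset G_t$ for all $t$. This is the strong maximum principle at a first point of contact.
\end{enumerate}

\begin{lem}\label{lem:enclose}
Let $U\subset\R^2$ be open and simply connected, and let $y$ be an interior point of a convex polygon. Suppose that any two consecutive vertices are joined by a path in $U$ which lies in a half-plane not containing $y$. Then $y\in U$.
\end{lem}

\begin{proof}
Each path is homotopic in $\R^2\setminus\{y\}$ to the corresponding edge. So $U$ contains a loop which winds around $y$.
\end{proof}

\subsection{Hofer's norm}
For a Hamiltonian $(H_\sigma)_{\sigma\in[0,1]}$, let $\phi_H^\sigma$ be the flow of $\nabla^\perp H_\sigma$, and let $\|H\|=\int_0^1\osc H_\sigma\,d\sigma$. The infimum of $\|H\|$ over the compactly supported $H$ which generate a given map $\phi_H^1$ is a conjugation invariant norm. The energy--capacity inequality states that $\|H\|\ge|A|$ if $H$ has compact support and $\phi_H^1(A)\cap A=\emptyset$ for a disc $A$, see \cite{Hof} and \cite[Chapter 5]{HZ}. By conjugation, it holds for all domains. For domains $A,A'$, we define
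\[
E(A,A')=|A|\wedge\inf\{\|H\|:H\text{ has compact support and }\phi_H^1(\bar A)\subset A'\}.
\]
This quantity increases with $A$ and decreases with $A'$.

\begin{lem}\label{lem:energy}
\begin{enumerate}
\item[(i)] If $A'\cap A''=\emptyset$, then $E(A,A')+E(A,A'')\ge|A|$.
\item[(ii)] Let $U_1$ and $U_2$ have disjoint closures, each being cut off from a domain $U$ by a smooth crosscut. If $\bar A\subset U\setminus\bar U_2$, $|A|\le|U_2|$ and $U\setminus\bar U_1\subset A'$, then $E(A,A')\le|U_1|$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) If $\phi'(A)\subset A'$ and $\phi''(A)\subset A''$, then $(\phi'')^{-1}\phi'$ displaces $A$ from itself.

(ii) We may assume $|U_1|<|U_2|$. Map $U$ diffeomorphically onto the plane so that the crosscuts become vertical lines. Let $Q\subset U$ correspond to a rectangle so large that $\bar A$ lies in its interior and $m:=|Q\cap U_1|<|Q\cap U_2|$. After a further map of the form $(y_1,y_2)\mapsto(f_1(y_1),f_2(y_1,y_2))$, we have area-preserving coordinates in which $Q=[0,|Q|]\times[0,1]$, the crosscuts are vertical, and $Q\cap U_1=\{y_1<m\}$. Translation by $(m,0)$ moves $\bar A$ into $\{y_1>m\}$ within the interior of $Q$. On $\bar A$ it is generated by a cut-off of $-my_2$, which has oscillation at most $m$.
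\end{proof}

\begin{lem}\label{lem:lip}
Replace one kick $\varphi_j$ by $\varphi_j\circ\phi_H^1$, where $H$ is bounded and has a complete flow.
\begin{enumerate}
\item[(i)] For domains not extinct at time $t$, $E(S_{s',t}A',S_{s,t}A)$ changes by at most $2\|H\|$.
\item[(ii)] For distinct discs $B_1,\dots,B_n$, the area $|\bigcap_iS_{s,t}B_i|$ changes by at most $2n^2\|H\|$.
\end{enumerate}
Moreover, the area in (ii) is Lipschitz in $t$, with a constant depending only on $n$.
\end{lem}

\begin{proof}
The kicks $\varphi_j\circ\phi_H^\sigma$ give a family of evolving curves. Let $v$ be their normal velocity with respect to $\sigma$, $\xi$ the arc length and $k$ the curvature. The enclosed area does not depend on $\sigma$, so $v\,d\xi=df$ for a function $f$ on the curve. Immediately after the kick, $f=\pm H_\sigma\circ\varphi_j^{-1}$, and later kicks only transport $f$. Between kicks, in the normal parametrization, $\partial_tv=v_{\xi\xi}+k^2v$ and $\partial_t(d\xi)=-k^2d\xi$. Hence $\partial_tf=f_{\xi\xi}$ for a suitable choice of the additive constant in $f$, and
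\begin{equation}\label{eq:osc}
\osc f\le\osc H_\sigma\quad\text{at all later times.}
\end{equation}
Normalize $f$ at time $t$ to have mean zero, extend it constantly along normals and cut it off. This gives a compactly supported Hamiltonian of norm at most $\|H\|$ which carries the curve for $\sigma=0$ to the curve for $\sigma=1$. Claim (i) follows.

Let $A_i=S_{s,t}B_i$. By (S3), the sets $\partial A_i\cap\bigcap_{l\ne i}A_l$ consist of at most $2n^2$ arcs in total, and the derivative of $|\bigcap_iA_i|$ is the integral of the normal velocity over these arcs. So (ii) follows from \eqref{eq:osc}. For the time derivative, the normal velocity is $-k$. The arcs form the boundaries of the components of $\bigcap_iA_i$, which are piecewise smooth Jordan curves, and the Gauss--Bonnet formula bounds $|\int k\,d\xi|$ in terms of $n$.
\end{proof}

\subsection{Charts}
For $s\le t$, $c\in\R^2$ and $r>0$, let
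\[
D^s_t(c,r)=S_{s,t}B\big(c,\sqrt{r^2+2(t-s)}\big).
\]
This is a domain of area $\pi r^2$, and without kicks it equals $B(c,r)$. For $t'\ge t$, we have $S_{t,t'}D^s_t(c,r)=D^s_{t'}(c,\sqrt{r^2-2(t'-t)})$ until extinction. Property (S3) applies to any two of these domains with the same $s$.

\begin{defn}
A homeomorphism $\Phi$ of $\R^2$ is an \emph{$(\eta,\Lambda)$-chart for $(s,t)$} if
\[
B(c,r-\eta)\subset\Phi(D^s_t(c,r))\subset B(c,r+\eta)\quad\text{whenever }|c|+r\le\Lambda.
\]
We call $\eta$ the \emph{precision} and $\Lambda$ the \emph{range}.
\end{defn}

If $\Phi$ and $\Phi'$ are both $(\eta,\Lambda)$-charts for $(s,t)$, the choice $c=\Phi(x)$, $r=2\eta$ shows that
\begin{equation}\label{eq:two}
|\Phi'(x)-\Phi(x)|\le3\eta\quad\text{if }|\Phi(x)|\le\Lambda-2\eta.
\end{equation}
In a chart, all smooth curves move approximately by curve shortening flow.

\begin{lem}\label{lem:barrier}
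Let $(\Gamma_t)_{t\in[0,T]}$ be smooth Jordan curves moving by curve shortening flow, with signed distances $d_t$. There is $C$, depending only on these curves, such that the following holds for $\eta\le1/C$ and every stirring. Let $s\le0$, let $\Phi_t$ be $(\eta,1/\eta)$-charts for $(s,t)$, $t\in[0,T]$, and let $A_t=S_{0,t}A$ for a domain $A$. Then, for all $t\in[0,T]$,
\begin{align*}
\Phi_0(A)\subset\{d_0\le\eta^{1/3}\}\quad&\Longrightarrow\quad\Phi_t(A_t)\subset\{d_t<C\eta^{1/3}\},\\
\Phi_0(A)\supset\{d_0<-\eta^{1/3}\}\quad&\Longrightarrow\quad\Phi_t(A_t)\supset\{d_t\le-C\eta^{1/3}\}.
\end{align*}
\end{lem}

\begin{proof}
See Appendix \ref{app:bar}.
\end{proof}

\subsection{Loss of memory}
Charts with different starting times need not approach each other, since a kick may be a translation. The following symmetry excludes this.

\begin{defn}
The times $s'\le s\le t$ are \emph{$(\eta,\Lambda)$-balanced} if
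\[
E\big(D^{s'}_t(c,r),D^s_t(c-v,\varrho+\eta)\big)\le E\big(D^{s'}_t(c,r+\eta),D^s_t(c+v,\varrho)\big)+\eta^2
\]
whenever $r,\varrho\ge\eta$ and the discs $B(c,r+\eta)$ and $B(c\pm v,\varrho+\eta)$ lie in $B(0,\Lambda)$.
\end{defn}

\begin{prop}\label{prop:decay}
There are absolute constants $\theta,\eta_0\in(0,1)$ and $K_1$ with the following property. Let $M>0$, let $s'\le s\le t_0$ be $(\eta_0M,\Lambda)$-balanced, and let $t_1=t_0+K_1M^2$. For $t\in[t_0,t_1]$, let $\Phi_t$ and $\Phi'_t$ be $(\eta_0M,\Lambda)$-charts for $(s,t)$ and $(s',t)$. If $|\Phi'_{t_0}-\Phi_{t_0}|\le M$ on $\{|\Phi_{t_0}|\le\Lambda\}$, then
\[
|\Phi'_{t_1}-\Phi_{t_1}|\le\theta M\quad\text{on }\{|\Phi_{t_1}|\le\Lambda-2M/\eta_0\}.
\]
\end{prop}

\begin{proof}
By scaling, let $M=1$ and $t_0=0$. Set $K=10^4$ and $K_1=K+1$. We shall choose constants $L$, $c_1$, $c_0<1$, then a large $R$, and finally a small $\eta=\eta_0$. Constants $C$ do not depend on these choices, and $o(1)$ refers to $\eta\to0$ for fixed $R$. Fix $x$ in the set in question. After conjugation by a rigid motion,
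\[
\Phi_{K_1}(x)=(0,c_0),\qquad\Phi'_{K_1}(x)=(0,c_0+d),\quad d\ge0,
\]
and the hypotheses hold with range $1/\eta$. We have to bound $d$. Write $D_t=D^s_t$, $D'_t=D^{s'}_t$ and
\[
o=(0,-R),\qquad D=D_0(o,R),\qquad D'=D'_0(o,R+1+3\eta).
\]
Then $\bar D\subset D'$. We shall attach to $D$ a bump of definite area inside $D'$ and show that it spreads.

\emph{Step 1: the bump.} Let $c=(0,1/2)$ and $A=D'_0(c,1/4+\eta)$. The domain $A_*=D'_0((0,-1),1.9)$ contains $\bar A$ and meets $D$, and its closure lies in $D'$ and in $V=D_0(0,4.5)$. Perturb $A_*$ slightly so that its boundary is transversal to $\partial D$, fill the holes of $D\cup A_*$, and round the corners. The holes lie in $D'$. They also lie in $\bar V$, because the complement of $\bar D\cup\bar V$ is connected by (S3). We obtain a domain $\Omega$ with
\begin{equation}\label{eq:Omega}
D\cup\bar A\subset\Omega\subset D',\qquad\Omega\setminus D\subset\Phi_0^{-1}(B(0,5)).
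\end{equation}
We claim that
\begin{equation}\label{eq:mass}
|\Omega\setminus D|\ge1/20.
\end{equation}
Let $o_1=o-(0,R^{-2})$, $A_1=D_0(o_1,R)$ and $A_2=D_0(0,1.9R)$. Each $\partial A_i$ has points inside and outside $\bar D$, so it meets $\partial D$ in exactly two points. Within $\Phi_0^{-1}(\bar B(0,5))$, the curve $\partial A_1$ lies in $D$ and $\partial A_2$ is absent. Hence $\partial A_i\cap\Omega=\partial A_i\cap D$ is a single crosscut of $\Omega$. It cuts off $U_i=\Omega\setminus\bar A_i$. We have $|\Phi_0|\le1.5R$ on $U_1$ and $|\Phi_0|\ge1.8R$ on $U_2$, and $|U_2|\ge R^2/C$. So Lemma \ref{lem:energy}(ii) gives
\[
E(A,A_1)\le|U_1|\le|\Omega\setminus D|+|D\setminus A_1|\le|\Omega\setminus D|+C/R,
\]
where we have used $A_1\supset D_0(o,R-2R^{-2})$. The domain $\tilde A_1=D_0(2c-o_1,R+\eta)$ is disjoint from $A_1$. With $A^-=D'_0(c,1/4)$, Lemma \ref{lem:energy}(i) and the balance condition yield
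\[
\pi/16\le E(A^-,A_1)+E(A^-,\tilde A_1)\le2E(A,A_1)+\eta^2.
\]
This proves \eqref{eq:mass}.

\emph{Step 2: the area does not escape.} Let $U=\Phi_K(S_{0,K}\Omega)$, $R_K=\sqrt{R^2-2K}$ and $\hgt(y)=|y-o|-R_K$. Comparison with $D$ and $D_0(o,R+6)$ gives
\begin{equation}\label{eq:sandwich}
B(o,R_K-\eta)\subset U\subset B(o,R+7).
\end{equation}
Let $y\in U$ with $\hgt(y)\ge-\eta$, and let $p=p(y)$ be its radial projection onto $\partial B(o,R)$, so that $|y-p|\le7$. We claim that
\begin{equation}\label{eq:tail}
\hgt(y)\le C|p|^{-2}+o(1)\quad\text{if }|p|\ge200.
\end{equation}
Let $n=(p-o)/R$ and $Q_k(z)=\langle z-p,n\rangle+\frac k2|z-p|^2$. The sets $\{Q_k+kt<\text{const}\}$ are discs or exteriors of discs moving by curve shortening flow. We have $Q_{1/R}(z)=(|z-o|^2-R^2)/(2R)$, which is at most $6$ on $B(0,5)$. Choose $\mu\in\{50|p|^{-2},100|p|^{-2}\}$ such that $k=1/R-\mu$ satisfies $|k|\ge R^{-2}$. Then $Q_k<0$ on $B(0,5)$, and so $Q_k\le o(1)$ on $\Phi_0(\Omega)$. The circle $\{Q_k=0\}$ has radius at most $R^2$ and survives beyond time $K$. By (S2) and the chart property, $Q_k+kK\le o(1)$ on $U$. At $y$, this reads
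\[
\frac{|y-o|^2-R_K^2}{2R}\le\mu\Big(K+\frac{|y-p|^2}2\Big)+o(1),
\]
which gives \eqref{eq:tail}.

For $L\ge200$, the compact set
\[
X=\{|p|\ge L,\ 0\le\hgt\le C|p|^{-2}\}\cup\{|p|\le L,\ 0\le\hgt\le2c_1\}
\]
has area at most $C(1/L+Lc_1)$. Covering it by finitely many discs, we see that the preimage under $\Phi_K$ of an $o(1)$-neighbourhood of $X$ obeys a bound of the same form. Choose $L$ and then $c_1<1$ so that this bound is less than $1/20$. By (S1) and \eqref{eq:mass}, $|S_{0,K}\Omega\setminus S_{0,K}D|\ge1/20$. In view of \eqref{eq:tail}, there is thus a point $z\in U$ with $|p(z)|\le L$ and $\hgt(z)\ge2c_1$. For large $R$, it satisfies
\[
|z_1|\le L+7,\qquad c_1\le z_2\le7.
\]

\emph{Step 3: a cone below $z$.} Let $e^\pm=(\pm1,1)/\sqrt2$. There is $r\ge30$, bounded in terms of $L$, such that the two circles with centres $z+re^\pm$ and radius $\sqrt{r^2+2K}$ avoid $B(0,6)$. Indeed, if $|z|\le30$, take $r=30$, so that the circles enclose $B(0,6)$. Otherwise $|\langle z,e^\pm\rangle|>15$, and any large $r$ will do.

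Let $G^\pm=D_K(z+re^\pm,r+2\eta)$. By \eqref{eq:Omega}, the boundary of the corresponding domain at time $0$ meets $\partial\Omega$ only where it meets $\partial D$, that is, in at most two points. By (S3), $U\cap\Phi_K(G^\pm)$ is connected. Choose $z^\pm\in B(z+re^\pm,r)$ with second coordinate $-1$. For large $R$, the segment $[z^-,z^+]$ lies in $U$ by \eqref{eq:sandwich}. So $z$ is joined to $z^\pm$ by a path in
\[
U\cap\{y:\langle y-z,e^\pm\rangle>-3\eta\}.
\]
By Lemma \ref{lem:enclose}, $U$ contains all $y$ with $y_2>-1$ and $y_2+|y_1-z_1|<z_2-5\eta$. Together with \eqref{eq:sandwich}, this shows that $U-(z_1,0)$ contains any prescribed compact subset of
\[
Y=\{y_2<(c_1-|y_1|)_+\},
\]
provided that $R$ is large and $\eta$ is small.

\emph{Step 4: spreading.} By the strong maximum principle for graphs, the curve shortening flow of $Y$ contains $\{y_2\le0\}$ in its interior at time $1$. So it contains the rectangle $[-L-7,L+7]\times[0,c_0]$ for some $c_0\in(0,1)$. By stability of the level set flow under exhaustion, the same is true for some domain $Y^\circ$ with closure in $Y$. Both $c_0$ and $Y^\circ$ depend only on $L$ and $c_1$. Now fix $R$, and apply Lemma \ref{lem:barrier} on $[K,K+1]$ to the flow of $Y^\circ+(z_1,0)$. For small $\eta$, we get
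\[
x\in S_{0,K_1}\Omega\subset S_{0,K_1}D'\subset D'_{K_1}(o,R+1+3\eta).
\]
Therefore $c_0+d\le1+4\eta$, and the claim holds with $\theta=1-c_0/2$.
\end{proof}

\section{The main result and its proof}\label{sec:main}

\begin{thm}\label{thm:main}
There is an absolute constant $\alpha>0$ such that the following holds under condition (I). Let $\kappa>0$ be fixed or, more generally, let $\kappa=\kappa_\eps\ge\eps^\alpha$. Let $u_0\in C_*$, let $u^\eps$ solve \eqref{eq:main}, and let $\bar u$ be the viscosity solution to
\[
\partial_t\bar u=|\nabla\bar u|\div\Big(\frac{\nabla\bar u}{|\nabla\bar u|}\Big),\qquad\bar u(0)=u_0.
\]
Let $T,\gamma>0$. Each of the following statements holds with probability $1-O(\eps^p)$ as $\eps\to0$, for every $p$.
\begin{enumerate}
\item[(i)] $\sup_{t\le T}\|u^\eps(t/\kappa)-\bar u(t)\|_\infty\le\gamma$.
\item[(ii)] If $(\Gamma_t)_{t\in[0,T]}$ are smooth Jordan curves moving by curve shortening flow, with signed distances $d_t$, and $u_0=d_0\wedge1$, then the Hausdorff distance between $\{u^\eps(t/\kappa)=0\}$ and $\Gamma_t$ is at most $\eps^{1/7}$ for all $t\le T$.
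\item[(iii)] If, in addition, $\kappa$ is fixed and the $\Gamma_t$ are circles, this distance is at most $\eps^{1/2-\gamma}$.
\end{enumerate}
\end{thm}

\subsection{The approximating flow}
We measure lengths in units of $\eps$ and times in units of $\eps^2/\kappa$. Then \eqref{eq:main} becomes the equation with $\eps=\kappa=1$ and with $b_k$ replaced by $ab_k$, where $a=\kappa^{-1/2}$. Let $\varphi_{s,t}$ now denote the rescaled flow. For $h\in2^{-\N}$, let $S_{s,t}$ belong to the stirring with kicks $\varphi_{(j-1)h,jh}$ at the times $jh$. It describes the motion of the smooth level curves of $u^h$, see \cite{ES}. Its law is invariant under rigid motions and integer time shifts.

Fix $\delta\in(0,1/10]$, let $N$ be a large integer and set $\ell=N^\delta$. We say that an event holds \emph{with overwhelming probability} if its complement has probability $O(N^{-p})$ for every $p$, uniformly in $h$ and in $a\le\ell$. Polynomially many such events, with uniform constants, hold simultaneously with overwhelming probability.

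\subsection{A priori estimates}
Let
\[
\rho_t(x;c)=\inf\{r:x\in S_{0,t}B(c,r)\},\qquad Z_t(x)=\rho_t(x;x).
\]
By (S1) and (S2), $\rho_t(\cdot\,;c)$ is continuous, and for $r>\sqrt{2t}$ its level set $\{\rho_t=r\}$ is the boundary of $\{\rho_t<r\}=S_{0,t}B(c,r)$. Comparing nested discs and disjoint discs, we get
\begin{equation}\label{eq:rho}
\rho_t(x;c)+\rho_t(x;c')\ge|c-c'|,\qquad\big|\rho_t(x;c)-|x-c|\big|\le Z_t(x).
\end{equation}

\begin{lem}\label{lem:speed}
For $T\ge1$, $\lambda\ge C$ and every $p$, we have $Z_t(x)\le\lambda\ell^2T$ for all $t\le T$, $|x|\le1$ and all $h$, outside an event of probability at most $C_p(\ell^2T)^3\lambda^{-p}$.
\end{lem}

\begin{proof}
Let $\vartheta\in2^{-\N}$ with $\vartheta\le1/(100\ell^2)$. The moment estimates for stochastic flows \cite[Sections 4.5--4.6]{Kun} give
\[
\E\sup_{t\le\vartheta}\|\varphi_{0,t}-\mathrm{id}\|^{2p}_{C^2(B(0,1))}\le C_p(a^2\vartheta)^p.
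\]
So, outside an event of probability $C_p(T/\vartheta)^3(\ell^2\vartheta)^p$, all maps $\varphi_{i\vartheta,t}$ with $i\vartheta\le T$ and $0\le t-i\vartheta\le\vartheta$ are within a small absolute constant of the identity in $C^2(B(0,20T/\vartheta))$.

Suppose that $h\le\vartheta$. Pulled back by the kicks since time $i\vartheta$, the evolution is a curve shortening flow for metrics which are $C^1$-close to the Euclidean one. Circles of radius $1-10(t-i\vartheta)$ are therefore inner barriers, and $y\in S_{i\vartheta,t}B(y,1)$. Hence an inscribed disc loses at most $1$ in radius in each time interval of length $\vartheta$. If $h>\vartheta$, it loses at most $2$ between two kicks and at most $h/\vartheta$ in a kick. In both cases $Z_t(x)\le10T/\vartheta$. Choose $\vartheta$ comparable to $10/(\lambda\ell^2)$.
\end{proof}

Summing over unit cells, we see that for each fixed $m$, with overwhelming probability and for all $t\le N$,
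\begin{equation}\label{eq:Z}
Z_t(x)\le N^2+|x|^{1/2}\quad\text{for all }x,\qquad Z_t(x)\le\ell^3(1+t)\quad\text{for }|x|\le N^m.
\end{equation}

\begin{lem}\label{lem:conc}
Let $F$ be one of the quantities in Lemma \ref{lem:lip}, with $n\le4$, with deterministic initial discs, and with integer times lying in an interval of length $T$. Then
\[
\P(|F-\E F|>\lambda)\le2\exp\big(-\lambda^2/(Ca^2T)\big),
\]
where $C$ depends only on $q(0)$.
\end{lem}

\begin{proof}
Shift $W$ by a smooth path $w$ with finitely many non-zero components. By the It\^o--Wentzell formula, $t\mapsto(\varphi^W_{s,t})^{-1}\circ\varphi^{W+w}_{s,t}$ is almost surely the flow of the Hamiltonian $-a\sum_k\dot w_k(t)\,\psi_k\circ\varphi^W_{s,t}$. Its oscillation is at most $2a\sqrt{q(0)}\,|\dot w(t)|$. Changing one kick at a time, we get from Lemma \ref{lem:lip} that
\[
|F(W+w)-F(W)|\le Ca\sqrt T\,\|\dot w\|_{L^2}\quad\text{almost surely.}
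\]
The bounded variable $F$ is measurable, being continuous in the finitely many kicks. Its conditional expectations given finitely many Gaussian coordinates of $W$ are $Ca\sqrt T$-Lipschitz. The claim follows from Gaussian concentration \cite[Section 4.5]{Bog} and martingale convergence.
\end{proof}

\begin{cor}\label{cor:bal}
For each $m$, with overwhelming probability, all integers $0\le s'\le s\le t\le N$ are $(\eta,N^m)$-balanced with $\eta=\ell^3(1+t-s')^{1/4}$.
\end{cor}

\begin{proof}
By rotation through $\pi$ about $c$, the two variables $E(D^{s'}_t(c,r),D^s_t(c\pm v,\varrho))$ have the same law. By Lemma \ref{lem:conc}, they differ by at most $\eta^2$ for all parameters in a polynomially fine grid. For general parameters, choose nearby grid centres and grid radii close to $r+\eta/2$ and $\varrho+\eta/2$, and use (S2) and the monotonicity of $E$.
\end{proof}

\subsection{Existence of charts}

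\begin{prop}\label{prop:chart}
For each $m$, with overwhelming probability, there is an $(\ell^3(1+t-s)^{1/4},N^m)$-chart for $(s,t)$ for all integers $s$ and all real $t$ with $0\le s\le t\le N$.
\end{prop}

\begin{proof}
We may take $s=0$ and an integer $m\ge4$. Let $\Lambda=N^m$, $\mathcal W=\bar B(0,\Lambda^2)$ and $r=\ell^2(1+\lfloor t\rfloor)^{1/4}$. We construct a chart of precision $Cr$, and we omit the index $t$.

\emph{Step 1: half-planes.} For a unit vector $e$ and large $R$, let $w^R_e(x)=\rho(x;-Re)-R$, so that $\{w_e^R<z\}=S_{0,t}B(-Re,R+z)$. By \eqref{eq:rho},
\begin{equation}\label{eq:w}
w^R_e+w^R_{-e}\ge0,\qquad-Z(x)\le w^R_e(x)-\langle x,e\rangle\le Z(x)+\frac{|x|^2}{2R}.
\end{equation}
As $R\to\infty$, $w^R_e(x)$ decreases to a limit $w^\infty_e(x)=\langle x,e\rangle+\chi_e(x)$. The set $\{w_e^\infty<z\}$ is the union of the evolutions of all discs with closure in the half-plane $\{\langle\cdot,e\rangle<z\}$. Hence the joint law of these sets and of the evolved discs is covariant under rigid motions. In particular, the law of $(\chi_e(x))_e$ does not depend on $x$.

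By (S1) and invariance, $\pi(\varrho^2-2t)=2\pi\int_0^\infty\P(w^R_e(0)<\varrho-R)\,R\,dR$ for large $\varrho$. Equivalently,
\[
\int_{-\infty}^\varrho\big[\P(w_e^{\varrho-z}(0)<z)-1_{\{z>0\}}\big]\Big(1-\frac z\varrho\Big)\,dz=-\frac t\varrho.
\]
The integrand is dominated by $(1+|z|)\P(Z(0)\ge|z|)$, which is integrable by Lemma \ref{lem:speed}. Letting $\varrho\to\infty$, we obtain $\E\chi_e=0$.

\emph{Step 2: mean areas.} Call three unit vectors $e_1,e_2,e_3$ \emph{admissible} if they divide the unit circle into arcs of length at most $7\pi/8$. Then $\sum\lambda_ie_i=0$ with weights $\lambda_i\ge1/C$ of sum one. Let $\Delta^R(e,z)=\bigcap_i\{w^R_{e_i}<z_i\}$. The Euclidean triangle $\bigcap_i\{\langle\cdot,e_i\rangle<z_i\}$ has inradius $(\sum\lambda_iz_i)_+$. By stationarity, Fubini's theorem and Jensen's inequality,
\begin{equation}\label{eq:tri}
\E|\Delta^\infty(e,z)|=\E\Big|\bigcap_i\{\langle\cdot,e_i\rangle<z_i-\chi_{e_i}(0)\}\Big|\ge\pi\Big(\sum\lambda_iz_i\Big)_+^2.
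\end{equation}
Let $\Phi^R=(w^R_{(1,0)},w^R_{(0,1)})$ and $e_*=-(1,1)/\sqrt2$. For a rectangle $P=[z_1,z_1')\times[z_2,z_2')\subset B(0,10\Lambda)$, let $\Pi^R(P)=\{\Phi^R\in P,\ w^R_{e_*}<\Lambda^{3/2}\}$. Its area is an alternating sum of four areas $|\Delta^R(e,z)|$. The same computation gives
\begin{equation}\label{eq:rect}
\big|\E|\Pi^\infty(P)|-|P|\big|\le|P|\,\P(Z(0)>\Lambda)\le1.
\end{equation}
Finally, let $\Sigma^R(y,e)$ be the set $\Delta^R$ whose directions $e_i$ are the rotations of $e$ by multiples of $2\pi/3$ and whose levels are $z_i=\langle y,e_i\rangle+r$. By rotation about $c$,
\begin{equation}\label{eq:rot}
\E\big|S_{0,t}B(c,\varrho_0)\cap\Sigma^\infty(c+je,e)\big|\quad\text{does not depend on }e.
\end{equation}

We now restrict the parameters to a set of polynomial size. Take integer times, directions in the set $\Theta$ of $8\Lambda^3$-th roots of unity, integer levels $|z_i|\le2\Lambda^2$, and rectangles with integer corners. Take integers $0\le j\le6\Lambda$, and \emph{grid discs} $B(c,\varrho_0)$ with $(c,\varrho_0)\in\Lambda^{-2}\Z^3$ and $|c|,\varrho_0\le2\Lambda$. Consider the corresponding areas in \eqref{eq:tri}--\eqref{eq:rot} and the areas $|\Sigma^R(c+je,e)|$. By monotone convergence, we can fix a deterministic $R\ge\Lambda^{10}$, possibly depending on $h$, for which all their means are within $1$ of the limits.

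The constant in Lemma \ref{lem:conc} does not depend on $R$. So, with overwhelming probability, all these areas differ from their limiting means by at most $Cr^2/\ell$. By the last part of Lemma \ref{lem:lip}, this extends to real $t$, with the means taken at time $\lfloor t\rfloor$. We work on this event, assume \eqref{eq:Z}, and drop the superscript $R$. By \eqref{eq:Z} and \eqref{eq:w}, the sets $\Pi(P)$, the sets $\Sigma(c+je,e)$ and the evolved grid discs all lie in $\mathcal W$.

\emph{Step 3: lines are straight.} Let $x\in\mathcal W$, let $e_1,e_2,e_3\in\Theta$ be admissible, and set $z_i=\lfloor w_{e_i}(x)\rfloor$. Suppose that $\sum\lambda_iz_i\ge r$. By \eqref{eq:tri}, the three domains $\{w_{e_i}<z_i\}$ have a common point. Their pairwise intersections are connected by (S3), so their union is simply connected by van Kampen's theorem. By \eqref{eq:w}, the union contains the circle $\partial B(0,100\Lambda^2)$, and therefore it contains $x$. This contradicts the choice of the $z_i$. Thus $\sum\lambda_iw_{e_i}\le r+1$ on $\mathcal W$. Applying this also to the $-e_i$ and using $w_e+w_{-e}\ge0$, we get
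\[
\Big|\sum\lambda_iw_{e_i}\Big|\le r+1,\qquad|w_e+w_{-e}|\le Cr\qquad\text{on }\mathcal W.
\]
It follows that
\begin{equation}\label{eq:lin}
|w_e-\langle\Phi,e\rangle|\le Cr\quad\text{on }\mathcal W,\text{ for all }e\in\Theta.
\end{equation}
Indeed, this holds for the four axis directions and hence for the four diagonals, and every $e$ forms an admissible triple with two of these eight directions.

By (S3), $\Phi$ takes each value in $B(0,2\Lambda^2)$ at most twice. On the disc of radius $R^{3/4}$ about $(-R,-R)$, it differs by $O(R^{1/2})$ from an isometry which maps the centre to $0$, by \eqref{eq:rho} and \eqref{eq:Z}. By degree theory, each of these values is taken on that disc. So $\Phi$ is injective on $\mathcal W$. By the Schoenflies theorem, we can redefine it outside $\mathcal W$ so that it becomes a homeomorphism of $\R^2$. By \eqref{eq:w}, $\Phi(\mathcal W)\supset B(0,\Lambda^2/2)$ and $\Phi^{-1}(P)=\Pi(P)$.

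Let $X\subset B(0,9\Lambda)$ be convex with diameter at most $6\varrho$, where $\varrho\ge r$. Cut it into strips of width about $r$ and approximate each piece from inside and outside by rectangles. Then \eqref{eq:rect} gives
\begin{equation}\label{eq:area}
\big||\Phi^{-1}(X)|-|X|\big|\le Cr\varrho.
\end{equation}

\emph{Step 4: circles are round.} Let $D=D^0_t(c,\varrho)$ be an evolved grid disc, let $U=\Phi(D)$, and let $\hat U$ be the convex hull of $U$. The sets $D\cap\{w_e<z\}$ are connected by (S3). By \eqref{eq:lin}, two points of $U$ in a half-plane can therefore be joined in $U$ within distance $Cr$ of that half-plane. Lemma \ref{lem:enclose}, applied to polygons with vertices in $U$, shows that
\begin{equation}\label{eq:conv}
B(y,C_1r)\subset\hat U\quad\Longrightarrow\quad y\in U.
\end{equation}
Suppose that $\varrho\ge C_2r$ and $U\subset B(c,3\varrho)$. We claim that
\begin{equation}\label{eq:round}
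B(c,\varrho-C_3r)\subset U\subset B(c,\varrho+C_3r),
\end{equation}
where $C_3$ does not depend on $C_2$, if $C_2$ is large.

As $|D|=\pi\varrho^2$, \eqref{eq:area} gives $|\hat U|\ge\varrho^2$. So $\hat U$ contains a disc of radius $\varrho/20$. Let $\varrho^*=\sup_{y\in U}|y-c|$. Contract this disc towards a point where the supremum is attained and use \eqref{eq:conv}. We find $j\ge\varrho^*-Cr$ and $e\in\Theta$ with $\Sigma(c+je,e)\subset D$, since $\Phi(\Sigma(y,e))\subset B(y,Cr)$ by \eqref{eq:lin}. This set has area at least $3r^2$ by \eqref{eq:tri}. By \eqref{eq:rot}, $D$ then meets $\Sigma(c+je',e')$ for \emph{every} $e'\in\Theta$. Hence $\hat U$, and by \eqref{eq:conv} also $U$, contains $B(c,\varrho^*-Cr)$. Now \eqref{eq:area} gives $|\varrho^*-\varrho|\le Cr$, and \eqref{eq:round} follows.

The hypothesis $U\subset B(c,3\varrho)$ holds for the largest grid disc about $c$, by \eqref{eq:rho}--\eqref{eq:w}. If $C_2\ge C_3$, then \eqref{eq:round} for one grid disc implies this hypothesis for the next smaller one. So \eqref{eq:round} holds for all grid discs with $\varrho\ge C_2r$. The remaining discs are treated by comparison with these.
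\end{proof}

\subsection{Induction on scales}
For $\beta\in[1/4,1]$ and $J\ge4$, consider the following statement.
\begin{enumerate}
\item[$(\mathrm P_{\beta,J})$] For each $m$, with overwhelming probability, the identity is an $(\ell^J(1+t-s)^\beta,N^m)$-chart for $(s,t)$ for all integers $s$ and all real $t$ with $0\le s\le t\le N$.
\end{enumerate}

\begin{prop}\label{prop:boot}
$(\mathrm P_{1/4,J_*})$ holds with an absolute constant $J_*$.
\end{prop}

\begin{proof}
Statement $(\mathrm P_{1,4})$ follows from \eqref{eq:rho} and \eqref{eq:Z}. It suffices to show that $(\mathrm P_{\beta,J})$ implies $(\mathrm P_{\beta',3J+2})$ with $\beta'=\max(0.9\beta,1/4)$.

We use $(\mathrm P_{\beta,J})$, Corollary \ref{cor:bal} and Proposition \ref{prop:chart} with a range that is a much higher power of $N$ than the required one. This absorbs all losses of range below. Fix $s$ and $t$, and set
\[
T=1+t-s,\qquad\eta=\ell^3T^{1/4},\qquad\sigma=\lfloor T^{\min(1,\,0.45/\beta)}\rfloor,\qquad\tau=\ell^{2J+1}T^{0.9}.
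\]
For integers $j$ and $s\le j\le t'\le t$, let $\Phi^j_{t'}$ be a chart of precision $\eta$ for $(j,t')$. We claim that, for integers $j'$ and $j$,
\begin{equation}\label{eq:forget}
|\Phi^{j'}_t-\Phi^j_t|\le C\eta\quad\text{if }s\le j'\le j\le j'+\sigma\text{ and }j\le t-\tau.
\end{equation}
By $(\mathrm P_{\beta,J})$ and \eqref{eq:two}, $|\Phi^{j'}_j-\Phi^j_j|\le C\ell^JT^{0.45}=C\sqrt{\tau/\ell}$. Divide $[j,t]$ into consecutive intervals with integer left endpoints and lengths $K_1M_1^2,\dots,K_1M_n^2$ such that
\[
M_1\ge\sqrt\tau/C,\qquad\theta M_i\le M_{i+1}\le M_i,\qquad\eta/\eta_0\le M_n\le C\eta.
\]
Such a partition is obtained from a geometric one with ratio $\theta$ by rounding the endpoints, because $1\ll\eta^2\ll\tau$. The distance of the charts at time $j$ is at most $M_1$. Applying Proposition \ref{prop:decay} on each interval in turn, we get \eqref{eq:forget}.

Let $j_*=\max(s,\lfloor t-\tau\rfloor)$. We pass from $s$ to $j_*$ in at most $2T/\sigma$ steps of the form \eqref{eq:forget}, and compare $\Phi_t^{j_*}$ with the identity by $(\mathrm P_{\beta,J})$ and \eqref{eq:two}. This gives
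\[
|\Phi^s_t-\mathrm{id}|\le C\eta T/\sigma+C\ell^J\tau^\beta\le C\ell^{3J+1}T^{\beta'}.
\]
Here we have used $5/4-0.45/\beta\le0.9\beta$, which holds because $2\sqrt{0.9\cdot0.45}>5/4$. So the identity is a chart for $(s,t)$ of precision $\ell^{3J+2}T^{\beta'}$.
\end{proof}

\subsection{Passage to the limit}
Set $\alpha=1/(20J_*)$, $\delta=\alpha/4$ and $N=\lceil(T+1)\eps^{-2}\rceil$. Then $a=\kappa^{-1/2}\le\ell$ for small $\eps$. Multiply lengths by $\eps$ and times by $\eps^2$, so that the stirred flow approximates $u^\eps(\cdot/\kappa)$. By Proposition \ref{prop:boot}, with probability $1-O(\eps^p)$ uniformly in $h$, the identity is an $(\eta,1/\eta)$-chart for $(0,t)$ for all $t\le T$, where
\begin{equation}\label{eq:eta}
\eta=C\eps^{1/2-2J_*\delta}\le\eps^{0.45}.
\end{equation}

For (ii), apply Lemma \ref{lem:barrier} to the domains $\{u_0<\pm\eta^{1/3}\}$. It gives
\[
\pm u^h(t)\ge\eta^{1/3}\quad\text{on }\{\pm d_t\ge C\eta^{1/3}\},\qquad t\le T.
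\]
This property is closed under uniform convergence. By Proposition \ref{prop:ex} and Fatou's lemma, it holds for $u^\eps(t/\kappa)$ with probability $1-O(\eps^p)$. The zero set then lies in the tube $\{|d_t|<C\eta^{1/3}\}$ and meets each of its normal segments. As $C\eps^{0.15}\le\eps^{1/7}$ for small $\eps$, (ii) follows. For circles, the chart property itself gives the same conclusion with $\eta$ in place of $\eta^{1/3}$. If $\kappa$ is fixed, $\delta$ may be taken arbitrarily small in \eqref{eq:eta}. This proves (iii).

For (i), we may assume that $u_0$ is smooth, as both equations are contractions in the supremum norm. Choose finitely many regular values $z$ of $u_0$, different from its value at infinity, which are $\gamma/10$-dense in a neighbourhood of its range. Each set $\{u_0=z\}$ is a finite union of Jordan curves, and the sign of $u^h-z$ is determined by the evolutions of the domains which they bound. Apply Lemma \ref{lem:barrier} to each curve up to time $T$ or until shortly before its extinction. In the latter case, the stirred and the unstirred curve then lie in a small disc, whose evolution confines both until they vanish. Consequently, for small $\eps$, the functions $u^h-z$ and $\bar u-z$ have the same sign outside any prescribed space-time neighbourhood of $\{\bar u=z\}$. As $\bar u$ is uniformly continuous, $|u^h-\bar u|\le\gamma$ on $[0,T]\times\R^2$. We let $h\to0$ as before. The proof of Theorem \ref{thm:main} is complete.\qed

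\subsection{Velocity fields with a finite correlation time}
The argument is not restricted to Gaussian or white noise.

\begin{cor}
Let $\Psi(t,x)$ be a random stream function whose restrictions to the time intervals $[n,n+1)$ are continuous, independent and identically distributed. Suppose that its law is invariant under rigid motions, and that $\Psi$ and each of its spatial derivatives are bounded by deterministic constants, of any size. Then statements (i)--(iii) of Theorem \ref{thm:main} hold, with $\kappa=1$, for the viscosity solutions to
\[
\partial_tu^\eps=|\nabla u^\eps|\div\Big(\frac{\nabla u^\eps}{|\nabla u^\eps|}\Big)+\frac1\eps\Big\langle(\nabla^\perp\Psi)\Big(\frac t{\eps^2},\frac x\eps\Big),\nabla u^\eps\Big\rangle,\qquad u^\eps(0)=u_0.
\]
\end{cor}

\begin{proof}
Apart from its invariance, the noise has entered only through Lemmas \ref{lem:speed} and \ref{lem:conc}. The event in the proof of the first now holds surely for small $\vartheta$. By Lemma \ref{lem:lip}, resampling $\Psi$ on one unit time interval changes $F$ by at most $C\|\Psi\|_\infty$. So the second follows from the Azuma--Hoeffding inequality.
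\end{proof}

\appendix

\section{Existence of solutions}\label{app:ex}

\begin{proof}[Proof of Proposition \ref{prop:ex}]
Fix a realization of the flow. The right-hand side of \eqref{eq:lagr} equals
\[
\kappa\Big(\langle D^2v\,\tau,\tau\rangle-\sum_{i,j,l}\Gamma^l_{ij}\tau^i\tau^j\partial_lv\Big).
\]
The vector $\tau$ and the Christoffel symbols $\Gamma^l_{ij}$ are continuous in $t$ and locally Lipschitz in $x$, uniformly in the direction of $\nabla v$. So the standard comparison principle for singular geometric equations, obtained by doubling the variables with the penalty $|x-y|^4$, applies to bounded semicontinuous sub- and supersolutions which are constant outside a compact set; see \cite{GGIS} and \cite[Chapter 3]{Giga}. This gives uniqueness and contraction in the supremum norm. We may thus assume that $u_0$ is smooth.

Each frozen metric is isometric to the Euclidean one, so $v^h$ exists by \cite{ES}. Lemma \ref{lem:speed}, which does not use the present proposition, shows that on $[0,T]$ all $v^h$ are constant outside one compact set. By comparison, $|v^h(t)-u_0|\le Ct$ with a random $C$ independent of $h$. The frozen coefficients converge locally uniformly as $h\to0$. Hence the upper and lower relaxed limits of $v^h$ are a subsolution and a supersolution to \eqref{eq:lagr} with initial value $u_0$. They coincide by comparison, which gives existence and uniform convergence.
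\end{proof}

\section{Remaining proofs}\label{app:bar}

\begin{proof}[Proof of Lemma \ref{lem:barrier}]
We prove the first implication, with $F_t=\bar A_t$. For the second, replace $F_t$ by $\R^2\setminus A_t$ and $d_t$ by $-d_t$. Only bounded values of $\Phi_t$ matter, since in the first case $A\subset D^s_0(0,C)$. Comparison with $D^s_t(y,\sqrt{2(t'-t)+4\eta^2})$ gives the crude bound
\begin{equation}\label{eq:crude}
\operatorname{dist}\big(y,\Phi_t(F_t)\big)\le\sqrt{2(t'-t)}+4\eta\quad\text{for }y\in\Phi_{t'}(F_{t'}),\ t\le t'.
\end{equation}
Let $\omega=\eta^{1/3}$ and $z(t)=C_1\omega e^{C_2t}$. We choose $C_2$, then $C_1$, and then take $\eta$ small. Constants $C$ do not depend on $C_1$ and $C_2$.

Suppose that $d_t<z(t)$ on $\Phi_t(F_t)$ fails at some time. Choose such a time $t_1$ within $\eta^2$ of the infimum of these times, and $y_1\in\Phi_{t_1}(F_{t_1})$ with $d_{t_1}(y_1)\ge z(t_1)$. By \eqref{eq:crude}, $t_1\ge\omega^2$, and
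\begin{equation}\label{eq:before}
d_t\le z(t)+C\eta\quad\text{on }\Phi_t(F_t),\text{ for all }t\le t_1.
\end{equation}
At $(t_1,y_1)$, let $n=\nabla d$ and $k=\Delta d$. Then $D^2d=k\,n^\perp\otimes n^\perp$ and $|\partial_td-k|\le Cz(t_1)$ at this point. Write $\zeta=y-y_1$ and $\varsigma=t_1-t$, and consider $y\in\Phi_t(F_t)$ with $|\zeta|\le3\omega$ and $0\le\varsigma\le\omega^2$. For large $C_2$, Taylor's formula and \eqref{eq:before} give
\[
\langle n,\zeta\rangle+\frac k2\langle n^\perp,\zeta\rangle^2-k\varsigma\le-C_1\omega\varsigma+C\eta.
\]
This remains true with $|\zeta|^2$ in place of $\langle n^\perp,\zeta\rangle^2$. Indeed, it shows that $\langle n,\zeta\rangle\le C\omega^2$. So either $\langle n,\zeta\rangle^2\le\eta$, or $\langle n,\zeta\rangle<-\omega^{3/2}$, and in the second case the new left-hand side is at most $-\omega^{3/2}+C\omega^2\le-C_1\eta$.

Choose $\mu\in[C_1\omega/4,C_1\omega/2]$ with $|k-\mu|\ge\omega$, and set
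\[
Q(t,y)=\langle n,\zeta\rangle+(k-\mu)\Big(\frac{|\zeta|^2}2-\varsigma\Big).
\]
At the points under consideration, $Q\le-\mu|\zeta|^2/2-\mu\varsigma+C\eta$. For large $C_1$, this is at most $-20\eta$ whenever $|\zeta|\ge\omega/2$ or $\varsigma=\omega^2$.

The set $\{Q(t,\cdot)<-10\eta\}$ is a disc or the exterior of a disc, of radius at most $2/\omega$, moving by curve shortening flow. Let $G_t$ be the domain $D^s_t$ with the same centre and radius, or its exterior. Let $V_t=D^s_t(y_1,\sqrt{\omega^2+2\varsigma})$. Since $|\nabla Q|\le2$ near $y_1$, the chart property shows that the hypotheses of (S4) hold on $[t_1-\omega^2,t_1]$. Hence $\Phi_{t_1}^{-1}(y_1)\in G_{t_1}$, and so $Q(t_1,y_1)\le-8\eta$. But $Q(t_1,y_1)=0$, a contradiction.
\end{proof}

\end{document}
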